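\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ACF}{\mathsf{ACF}}
\newcommand{\RCF}{\mathsf{RCF}}
\newcommand{\WD}{\mathsf{WD}}
\newcommand{\loc}{\leq_{\mathrm{loc}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Connectedness of theories of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove Mycielski's connectedness conjecture for all theories of fields. If a theory of fields, possibly with additional structure, is locally interpretable in the disjoint union of two arbitrary theories, then it is locally interpretable in one of them. This was known for ordered fields and real closed fields. Our theorem covers algebraically closed fields, $p$-adic fields and all rings without zero divisors, and it holds for global interpretability as well. We also show that an infinite field interpretable in a direct product of structures is interpretable in a single factor.
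\end{abstract}

\maketitle

\section{Introduction}
Interpretations are the basic tool for comparing theories written in different languages.

In \cite{Mycielski}, Mycielski studied the lattice of theories ordered by local interpretability. Its join is the disjoint union. A theory is \emph{connected} if, whenever it is locally interpretable in the disjoint union of two theories, it is locally interpretable in one of them. Mycielski conjectured that the well-known theories of mathematics are connected (see the introduction of \cite{SS}). The conjecture is not a single formal statement, and it has been studied one class of theories at a time. For the general background, see \cite{MPS}.

In \cite{Pudlak}, Pudl\'ak proved a general theorem implying that $\mathsf{PA}$, $\mathsf{ZF}$ and $\mathsf{GB}$ are connected. The conjecture is known for all sequential theories and for several theories of linear order \cite{Pudlak,Stern,MPS}. In \cite{SS}, Stern and \'Swierczkowski proved it for a class of theories of order that includes ordered fields and real closed fields. An algebraically closed field has neither a coding of sequences nor a definable order. To our knowledge, the conjecture has remained open for these fields, and for fields in general.

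Disjoint unions have also been studied in model theory. In \cite{BM}, Berarducci and Mamino analyzed groups interpretable in a disjoint union when one summand is superstable of finite, definable rank. In \cite{BEM}, Berarducci, Eleftheriou and Mamino introduced indecomposable sets and studied groups in the o-minimal setting. Assumptions of this kind are not available for Mycielski's conjecture, where the summands are arbitrary and only a finite part of the theory is interpreted at a time.

In this paper, we settle the conjecture for every theory of fields, and more generally for every theory of rings without zero divisors. In Section 2, we state the main theorem and prove its combinatorial part. We use the fooling set method from communication complexity (see \cite[Chapters 1 and 2]{KN}). We note that a different counting argument was used in \cite{KNRS} to show that no infinite integral domain is automatic. In Section 3, we deduce the main theorem, first for structures and then for theories. In Section 4, we extend it from two summands to infinitely many factors. In Section 5, we collect the results and show that zero divisors cannot be allowed in general.

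\subsection*{AI Disclosure}
The proofs and the text of this paper were produced by an AI system.

\section{Rectangular presentations and the Stern--\'Swierczkowski result}
We work in first-order logic with equality and identify functions with their graphs. Unless stated otherwise, structures have at least two elements, and theories prove that there are at least two elements. No theory is assumed to be complete or recursively axiomatized.

\begin{definition}[Interpretation]
A \emph{translation} $\tau$ of a language $L$ into a language $L'$ consists of a number $n$ and $L'$-formulas sharing a finite tuple $\bar z$ of parameter variables. These formulas define a set $D$ of $n$-tuples and, for equality and for each symbol of $L$, a relation on $D$ of the corresponding arity.

Let $A$ be an $L'$-structure and $\bar p$ a tuple in $A$. We say that $(\tau,\bar p)$ \emph{defines} an $L$-structure $M$ in $A$ if there is a surjection $\nu\colon D\to M$ such that each of these relations is the preimage of the corresponding relation of $M$. In this case, $M$ is \emph{interpretable} in $A$.

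For theories $T$ and $S$, we use the following notation.
\begin{itemize}
\item $T\leq S$ if there are a translation $\tau$ and a formula $\delta(\bar z)$ such that $S\vdash\exists\bar z\,\delta(\bar z)$, and $(\tau,\bar p)$ defines a model of $T$ in $A$ whenever $A\models S+\delta(\bar p)$.
\item $T\loc S$ if $T'\leq S$ for every finite set $T'$ of theorems of $T$. Here, the language of $T'$ consists of the symbols occurring in it.
\end{itemize}
\end{definition}

\begin{definition}[Connected theory]
Let $A$ and $B$ be structures in disjoint languages. We write $A\sqcup B$ for their disjoint union, with predicates for the two parts and no relations between the parts. For theories $S_0$ and $S_1$, the theory $S_0\sqcup S_1$ has as its models the structures $A\sqcup B$ with $A\models S_0$ and $B\models S_1$.

A theory $T$ is \emph{connected} if $T\loc S_0\sqcup S_1$ always implies $T\loc S_0$ or $T\loc S_1$.
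\end{definition}

\begin{remark}\label{rem conventions}
We add two comments on these conventions.
\begin{itemize}
\item An element of $A\sqcup B$ can be coded by a triple $(a,a',b)\in A^2\times B$, which stands for $a$ if $a=a'$ and for $b$ otherwise. Hence we may regard $A\sqcup B$ as a two-sorted structure, and assume that the domain of an interpretation is a subset of some $A^n\times B^m$.
\item Mycielski's lattice is usually set up without equality. This does not affect local interpretability: in a finite relational language, indiscernibility is a definable congruence and can serve as equality. Our conventions leave out only the theories with a one-element model. These form the least element of the lattice, so they do not matter as summands.
\end{itemize}
\end{remark}

In \cite{SS}, Stern and \'Swierczkowski proved that the theory of ordered fields and the theory $\RCF$ of real closed fields are connected. We will show that the following weak algebraic assumption is enough.

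\begin{definition}[Weak domain]
A structure $(R,+,\cdot)$ with two binary operations is a \emph{weak domain} if it satisfies the following conditions.
\begin{enumerate}
\item[(D1)] Addition is associative, commutative and cancellative.
\item[(D2)] If $x\neq x'$ and $y\neq y'$, then $xy+x'y'\neq xy'+x'y$.
\end{enumerate}
We write $\WD$ for this finite set of axioms.
\end{definition}

In a ring, the difference of the two sides in (D2) is $(x-x')(y-y')$. Thus, every ring without zero divisors is a weak domain, even if it is not commutative or associative.

\begin{theorem}\label{thm main}
Let $T$ be a theory, in any language containing $+$ and $\cdot$, such that $T\vdash\WD$. Let $S_0$ and $S_1$ be arbitrary theories.
\begin{enumerate}
\item If $T\leq S_0\sqcup S_1$, then $T\leq S_0$ or $T\leq S_1$.
\item If $T\loc S_0\sqcup S_1$, then $T\loc S_0$ or $T\loc S_1$. That is, $T$ is connected.
\end{enumerate}
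\end{theorem}

In the rest of this section, we prove the combinatorial statement behind Theorem~\ref{thm main}. It does not involve definability.

\begin{definition}[Presentation]
Let $U$ and $V$ be sets. A \emph{presentation} of a structure $M$ over $U\times V$ is a surjection $\nu\colon D\to M$ with $D\subseteq U\times V$. We call $(u,v)\in D$ a \emph{name} of $\nu(u,v)$.
\begin{itemize}
\item The \emph{row} of $v\in V$ is $X_v=\{\nu(u,v): u\in U,\ (u,v)\in D\}$.
\item The \emph{column} of $u\in U$ is $Y_u=\{\nu(u,v): v\in V,\ (u,v)\in D\}$.
\item A \emph{rectangle} in $U^l\times V^l$ is a set $G\times H$ with $G\subseteq U^l$ and $H\subseteq V^l$. We call $G$ and $H$ its first and second \emph{sides}.
\item The \emph{pullback} of a relation $Q\subseteq M^l$ is the set of all $(\bar u,\bar v)\in U^l\times V^l$ such that $(u_i,v_i)\in D$ for all $i$ and $(\nu(u_1,v_1),\ldots,\nu(u_l,v_l))\in Q$.
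\end{itemize}
A presentation of a weak domain has \emph{width at most $c$} if the pullbacks of the graphs of $+$ and $\cdot$ are each a union of at most $c$ rectangles.
\end{definition}

Our aim is to show that a presentation of finite width cannot have both a large row and a large column.

\begin{remark}
One might look for a single formula that relates any two infinite subsets of a field in a way that no finite union of rectangles can. To see the obstacle, split an infinite algebraically independent subset of $\mathbb{C}$ into two infinite parts $X$ and $Y$. Every permutation of $X\cup Y$ is an elementary map. So, on $X^l\times Y^l$, the truth of a parameter-free formula $\varphi(\bar x,\bar y)$ depends only on the equalities within $\bar x$ and within $\bar y$. Hence every such formula defines a finite union of rectangles there.

We will instead use a sequence of equations and count rectangles. The $k$-th equation has $O(k)$ operations but needs $k!$ rectangles.
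\end{remark}

We write $\mathrm{Sym}(k)$ for the set of permutations of $\{1,\ldots,k\}$.

\begin{lemma}\label{lem distinct sums}
Let $R$ be a weak domain, let $x_1,\ldots,x_k\in R$ be distinct, and let $Y\subseteq R$ have more than $(k!)^2$ elements. Then, there exist $y_1,\ldots,y_k\in Y$ such that the sums
\[
s_\pi=\sum_{i=1}^k x_{\pi(i)}y_i\qquad(\pi\in\mathrm{Sym}(k))
\]
are pairwise distinct.
\end{lemma}
\begin{proof}
We first show that, for $x\neq x'$ and $t,t'\in R$, the equation $t+xy=t'+x'y$ has at most one solution $y$. Suppose that $y$ and $y'$ are solutions. Adding $t+xy=t'+x'y$ and $t'+x'y'=t+xy'$, and cancelling $t+t'$, we obtain $xy+x'y'=xy'+x'y$. Hence $y=y'$ by (D2). The same argument applies to the equation $xy=x'y$.

We choose $y_1,\ldots,y_k$ in this order, so that
\begin{equation}\label{eq partial}
\sum_{i\leq j}x_{\pi(i)}y_i\neq\sum_{i\leq j}x_{\sigma(i)}y_i
\quad\text{whenever }\pi(j)\neq\sigma(j).
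\end{equation}
Once $y_1,\ldots,y_{j-1}$ are chosen, each pair $(\pi,\sigma)$ excludes at most one value of $y_j$. Since $|Y|>(k!)^2$, a suitable $y_j\in Y$ exists.

Let $\pi\neq\sigma$, and take the largest $j$ with $\pi(j)\neq\sigma(j)$. The terms of $s_\pi$ and $s_\sigma$ with index greater than $j$ coincide. Thus, $s_\pi\neq s_\sigma$ by \eqref{eq partial} and cancellation.
\end{proof}

\begin{theorem}\label{thm rows and columns}
For every $c\geq1$, there exists a number $N(c)$ with the following property. For any presentation of a weak domain of width at most $c$, either all rows have at most $N(c)$ elements, or all columns have at most $N(c)$ elements.
\end{theorem}
\begin{proof}
Take $k\geq2$ such that $k!>c^{4k}$, and put $N(c)=(k!)^2$. Let $\nu\colon D\to R$ be a presentation of width at most $c$. For each of the two operations, fix a list of at most $c$ rectangles whose union is the pullback of its graph.

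Assume that a row $X_{v^*}$ and a column $Y_{u^*}$ both have more than $N(c)$ elements. Take distinct $x_1,\ldots,x_k\in X_{v^*}$, and take $y_1,\ldots,y_k\in Y_{u^*}$ as in Lemma~\ref{lem distinct sums}. Choose $u_i\in U$ and $v_i\in V$ such that
\[
x_i=\nu(u_i,v^*),\qquad y_i=\nu(u^*,v_i).
\]
Since addition is associative and commutative, we have
\begin{equation}\label{eq reorder}
\sum_{i=1}^k x_iy_{\sigma^{-1}(i)}=s_\sigma
\quad\text{for all }\sigma\in\mathrm{Sym}(k).
\end{equation}

We break the equation $\sum_i a_ib_i=\sum_i a_i'b_i'$ into the following system $\mathcal E$ of $4k-2$ equations.
\begin{alignat*}{3}
a_i\cdot b_i&=p_i, &\qquad a_i'\cdot b_i'&=p_i' &\qquad&(1\leq i\leq k),\\
t_{i-1}+p_i&=t_i, & t_{i-1}'+p_i'&=t_i' &&(2\leq i\leq k).
\end{alignat*}
Here, $t_1$ denotes the variable $p_1$, $t_1'$ denotes $p_1'$, and $t_k'$ denotes $t_k$. Values for the variables $a_i,b_i,a_i',b_i'$ extend to a solution of $\mathcal E$ if and only if $\sum_i a_ib_i=\sum_i a_i'b_i'$.

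For each $\pi\in\mathrm{Sym}(k)$, we define a map $f_\pi$ from the variables of $\mathcal E$ to $D$. First, put
\[
f_\pi(a_i)=(u_{\pi(i)},v^*),\quad
f_\pi(b_i)=(u^*,v_i),\quad
f_\pi(a_i')=(u_i,v^*),\quad
f_\pi(b_i')=(u^*,v_{\pi^{-1}(i)}).
\]
By \eqref{eq reorder}, the values of these names extend to a solution of $\mathcal E$. Let $f_\pi$ send each remaining variable to any name of its value in this solution.

For each equation of $\mathcal E$, the triple of names given by $f_\pi$ lies in one of the rectangles listed for its operation. Choose one such rectangle for each equation, and call the resulting sequence the \emph{record} of $\pi$. There are at most $c^{4k-2}<k!$ records. Hence there are $\pi\neq\sigma$ with the same record.

For each variable $z$, let $g(z)$ be the pair whose first coordinate is that of $f_\pi(z)$ and whose second coordinate is that of $f_\sigma(z)$. Consider an equation of $\mathcal E$ with recorded rectangle $G\times H$. The three first coordinates given by $g$ form a triple in $G$, and the three second coordinates form a triple in $H$. So these three pairs belong to $D$, and their values satisfy the equation. Thus, $\nu\circ g$ is a solution of $\mathcal E$.

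This solution assigns $x_{\pi(i)}$, $y_i$, $x_i$ and $y_{\sigma^{-1}(i)}$ to $a_i$, $b_i$, $a_i'$ and $b_i'$, respectively. By \eqref{eq reorder}, we obtain $s_\pi=s_\sigma$. This contradicts the choice of $y_1,\ldots,y_k$.
\end{proof}

\section{Interpretations in a disjoint union}
In this section, we prove Theorem~\ref{thm main}. In the first subsection, we move a single interpreted structure into one summand. In the second subsection, we make this construction uniform over the models of a theory.

\subsection{Structures}
The following lemma is the simplest case of the Feferman--Vaught theorem \cite{FV}. It holds for one-element structures as well.

\begin{lemma}\label{lem FV two}
Let $\varphi(\bar x,\bar y)$ be a formula of the two-sorted language of $A\sqcup B$, where $\bar x$ ranges over the first sort and $\bar y$ over the second. Then, $\varphi$ is equivalent to a finite disjunction $\bigvee_j(\alpha_j(\bar x)\land\beta_j(\bar y))$, where each $\alpha_j$ is in the language of $A$ and each $\beta_j$ is in the language of $B$. These formulas depend only on $\varphi$.
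\end{lemma}
\begin{proof}
Each atomic formula involves only one sort. Disjunctions of the stated form are closed under Boolean operations, by passing to disjunctive normal form. An existential quantifier distributes over the disjunction and then applies to only one of $\alpha_j$ and $\beta_j$. The claim follows by induction on $\varphi$.
\end{proof}

The next two lemmas are close to the description of internal sets in \cite[Section 3]{BM}. We prove them in the explicit form that we need.

\begin{lemma}\label{lem finite F}
Let $\nu\colon D\to M$ be a presentation over $U\times V$. Assume that the pullback of equality is a finite union of rectangles, and that every column is finite. Then, there exists a finite set $F\subseteq V$ with the following property: for every $(u,v)\in D$, there is $v'\in F$ such that $(u,v')\in D$ and $\nu(u,v')=\nu(u,v)$.
\end{lemma}
\begin{proof}
For $u\in U$, put
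\[
E_u=\{(v,v'):(u,v),(u,v')\in D\text{ and }\nu(u,v)=\nu(u,v')\}.
\]
This is an equivalence relation on a subset of $V$, and it has $|Y_u|$ classes. It is also the union of the second sides of those rectangles for equality whose first side contains $(u,u)$. Hence only finitely many relations occur as $E_u$, and each has finitely many classes. Let $F$ contain one element of every class of every such relation.
\end{proof}

\begin{lemma}\label{lem descent}
Let $A$ be a structure, $\bar p$ a tuple in $A$, and $\nu\colon D\to M$ a presentation over $A^n\times V$. Assume the following.
\begin{enumerate}
\item The pullbacks of equality and of the basic relations of $M$ are finite unions of rectangles whose first sides are definable in $A$ over $\bar p$.
\item Every element of $M$ has a name whose second coordinate is one of $v_1,\ldots,v_r$.
\end{enumerate}
Then, there is a translation $\tau'$ such that $(\tau',\bar p)$ defines $M$ in $A$. Moreover, $\tau'$ depends only on $r$, on the formulas defining the first sides, and on which tuples from $v_1,\ldots,v_r$ belong to which second sides.
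\end{lemma}
\begin{proof}
Put $D'=\{(u,j):1\leq j\leq r,\ (u,v_j)\in D\}$ and $\nu'(u,j)=\nu(u,v_j)$. By (2), $\nu'$ maps $D'$ onto $M$.

Let $Q$ be equality or a basic relation of $M$, and let $l$ be its arity. For fixed $j_1,\ldots,j_l$, consider the set of $(u_1,\ldots,u_l)$ such that all $(u_i,j_i)$ belong to $D'$ and their images satisfy $Q$. This set is the union of the first sides of those rectangles for $Q$ whose second side contains $(v_{j_1},\ldots,v_{j_l})$. So it is defined by a disjunction of the given formulas. Taking the diagonal of the relation obtained from equality, we also obtain a definition of $D'$.

It remains to code the index $j$ in $A$. We let a tuple $(w_0,\ldots,w_r)\in A^{r+1}$ code $j$ if $j$ is the unique index such that $w_j\neq w_0$. Each $j$ has a code because $A$ has at least two elements. This gives the desired translation, of dimension $n+r+1$.
\end{proof}

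\begin{theorem}\label{thm structures}
Let $M$ be an expansion of a weak domain. If $M$ is interpretable in $A\sqcup B$, then it is interpretable in $A$ or in $B$.
\end{theorem}
\begin{proof}
By Remark~\ref{rem conventions}, the interpretation gives a presentation of $M$ over some $A^n\times B^m$, with parameters $\bar p$ in $A$ and $\bar q$ in $B$. By Lemma~\ref{lem FV two}, the pullbacks of equality and of the basic relations are finite unions of rectangles. Their sides are definable over $\bar p$ in $A$ and over $\bar q$ in $B$, respectively.

By Theorem~\ref{thm rows and columns}, either all columns or all rows are finite. In the first case, $M$ is interpretable in $A$ by Lemmas~\ref{lem finite F} and \ref{lem descent}. In the second case, we exchange the roles of $A$ and $B$.
\end{proof}

\subsection{Theories}
The summand and the translation obtained above depend on both $A$ and $B$. We remove this dependence by compactness.

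\begin{theorem}[Theorem~\ref{thm main}, restated]
Let $T\vdash\WD$.
\begin{enumerate}
\item If $T\leq S_0\sqcup S_1$, then $T\leq S_0$ or $T\leq S_1$.
\item $T$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that $S_0$ and $S_1$ are consistent. Let $\tau$ and $\delta(\bar z,\bar w)$ witness $T\leq S_0\sqcup S_1$. Here, $\bar z$ and $\bar w$ range over the first and second sort, and the domain of $\tau$ in $A\sqcup B$ is a subset of $A^n\times B^m$. We fix decompositions of all formulas of $\tau$ as in Lemma~\ref{lem FV two}.

An \emph{$S_1$-datum} is a tuple $d=(B,\bar q,v_1,\ldots,v_r)$, where $B\models S_1$, $\bar q$ is a tuple in $B$ of the same length as $\bar w$, and $v_1,\ldots,v_r\in B^m$. Given $d$, consider the following condition on a model $A\models S_0$ and a tuple $\bar p$ in $A$.
\begin{enumerate}
\item[$(*)$] In $A\sqcup B$, $\delta(\bar p,\bar q)$ holds, and every element of the structure defined by $(\tau,\bar p\bar q)$ has a name whose second coordinate is one of $v_1,\ldots,v_r$.
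\end{enumerate}
This is a first-order statement about $\bar p,\bar q,v_1,\ldots,v_r$ in $A\sqcup B$. Apply Lemma~\ref{lem FV two} to it, and replace the formulas on the second sort by their truth values in $B$. We obtain a formula $\delta_d(\bar z)$ such that, for every $A\models S_0$ and every $\bar p$, condition $(*)$ is equivalent to $A\models\delta_d(\bar p)$.

By Lemma~\ref{lem descent}, there is a translation $\tau_d$, independent of $A$ and $\bar p$, such that
\begin{equation}\label{eq datum}
(\tau_d,\bar p)\text{ defines a model of $T$ in $A$ whenever }A\models S_0+\delta_d(\bar p).
\end{equation}
We call a model of $S_0$ \emph{good} if it satisfies $\exists\bar z\,\delta_d(\bar z)$ for some $S_1$-datum $d$. We define $S_0$-data and good models of $S_1$ symmetrically.

Let $A\models S_0$ and $B\models S_1$, and take $\bar p,\bar q$ satisfying $\delta$. By Theorem~\ref{thm rows and columns}, either all columns or all rows of the resulting presentation are finite. By Lemma~\ref{lem finite F}, $A$ is good in the first case and $B$ is good in the second. Hence, if some model of $S_0$ is not good, then every model of $S_1$ is good. By symmetry, we may assume that every model of $S_0$ is good.

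By compactness, there are finitely many data $d_1,\ldots,d_l$ such that
\[
S_0\vdash\exists\bar z\,(\delta_{d_1}(\bar z)\lor\cdots\lor\delta_{d_l}(\bar z)).
\]
Adding dummy coordinates, we may assume that the translations $\tau_{d_i}$ have the same dimension. Let $\tau^*$ be the translation which acts as $\tau_{d_i}$ for the least $i$ such that $\delta_{d_i}(\bar z)$ holds. By \eqref{eq datum}, $\tau^*$ and $\bigvee_i\delta_{d_i}$ witness $T\leq S_0$.

(2) Let $T\loc S_0\sqcup S_1$. Assume that, for each $i<2$, there is a finite set $T_i$ of theorems of $T$ such that $T_i\not\leq S_i$. Put $T'=\WD\cup T_0\cup T_1$. This is again a finite set of theorems of $T$, so $T'\leq S_0\sqcup S_1$. By (1), $T'\leq S_i$ for some $i$. Hence $T_i\leq S_i$, a contradiction.
\end{proof}

\begin{corollary}
The following theories are connected.
\begin{itemize}
\item The theory $\ACF_p$ of algebraically closed fields of characteristic $p$, where $p$ is $0$ or a prime.
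\item The theory of $\Q_p$, and the theories of separably closed fields, differentially closed fields and algebraically closed valued fields.
\item The complete theory of any expansion of an integral domain or a division ring.
\end{itemize}
\end{corollary}
\begin{proof}
Each of these theories proves $\WD$. Here, a valuation is given by a predicate for its valuation ring.
\end{proof}

\section{Infinite products}
So far, we have used Theorem~\ref{thm rows and columns} only to see that all rows or all columns are finite. In this section, we use the uniform bound $N(c)$ to extend Theorem~\ref{thm structures} to infinitely many factors.

\begin{definition}[Generalized product]
For a set $I$, let $\PP(I)$ be the power set of $I$, equipped with inclusion and a predicate for the finite sets. We allow $I=\varnothing$ here.

Let $(M_i)_{i\in I}$ be a nonempty family of $L$-structures. For an $L$-formula $\psi$ and a tuple $\bar f$ in $\prod_iM_i$, put
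\[
\tv{\psi(\bar f)}=\{i\in I:M_i\models\psi(\bar f(i))\}.
\]
The \emph{generalized product} of the family is the set $\prod_iM_i$ equipped with all relations of the form
\begin{equation}\label{eq basic}
\PP(I)\models\Phi(\tv{\psi_1(\bar f)},\ldots,\tv{\psi_l(\bar f)}),
\end{equation}
where $\Phi$ is a formula in the language of $\PP(I)$ and $\psi_1,\ldots,\psi_l$ are $L$-formulas.
\end{definition}

The direct product is interpretable in the generalized product. So are direct sums of groups, and restricted products with respect to a predicate of $L$.

\begin{theorem}[{Feferman--Vaught \cite[Theorem 3.1]{FV}}]\label{thm FV}
Every relation definable without parameters in the generalized product is of the form \eqref{eq basic}.
\end{theorem}

\begin{theorem}\label{thm products}
Let $M$ be an infinite expansion of a weak domain. If $M$ is interpretable in the generalized product of $(M_i)_{i\in I}$, then it is interpretable in some $M_i$.
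\end{theorem}
\begin{proof}
Let $P$ be the generalized product. Let $\nu\colon D\to M$ be given by the interpretation, with $D\subseteq P^n$ and parameters $\bar p$. For $J\subseteq I$, put $U_J=(\prod_{i\in J}M_i)^n$. Identifying $P^n$ with $U_J\times U_{I\setminus J}$, we regard $\nu$ as a presentation over this product.

The structure $\PP(I)$ is the direct product of $\PP(J)$ and $\PP(I\setminus J)$. So it is defined in their disjoint union by a translation independent of $J$. By Lemma~\ref{lem FV two}, each condition $\PP(I)\models\Phi(\bar Z)$ is equivalent to a finite disjunction of conditions
\begin{equation}\label{eq split}
\PP(J)\models\Phi'(\bar Z\cap J)
\quad\text{and}\quad
\PP(I\setminus J)\models\Phi''(\bar Z\setminus J),
\end{equation}
and the formulas in this disjunction do not depend on $J$. By Theorem~\ref{thm FV}, the pullback of equality, and that of each basic relation of $M$, is therefore a union of rectangles whose number is bounded independently of $J$. In particular, all these presentations have width at most a fixed number $c$. Put $N=N(c)$.

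We call $J$ \emph{large} if there are no $N+1$ elements of $D$ which agree on $J$ and have pairwise distinct values under $\nu$. Equivalently, all columns of the presentation over $U_J\times U_{I\setminus J}$ have at most $N$ elements. We have the following properties.
\begin{enumerate}
\item Every superset of a large set is large.
\item For every $J$, either $J$ or $I\setminus J$ is large.
\item The family of large sets is definable in $\PP(I)$ with finitely many parameters.
\end{enumerate}
(1) holds by definition, and (2) follows from Theorem~\ref{thm rows and columns}.

To prove (3), take $e_0,e_1\in P$ such that $e_0(i)\neq e_1(i)$ for all $i$. Let $e_J$ agree with $e_1$ on $J$ and with $e_0$ elsewhere. Two elements $f,g\in P$ agree on $J$ if and only if $\tv{e_J=e_1}\subseteq\tv{f=g}$. Hence largeness of $J$ is expressed by a fixed formula $\chi(e_J,e_1,\bar p)$ of $P$. Write $\chi$ in the form \eqref{eq basic}, and put $Z_j^\varepsilon=\tv{\psi_j(e_\varepsilon,e_1,\bar p)}$ for $\varepsilon<2$. Then,
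\[
\tv{\psi_j(e_J,e_1,\bar p)}=(Z_j^1\cap J)\cup(Z_j^0\setminus J).
\]
Thus, (3) holds with the parameters $Z_j^\varepsilon$.

Consider the atoms of the finite Boolean algebra generated by these parameters. Split each finite atom into singletons, and each infinite atom into two halves of equal cardinality. This gives a partition of $I$ into finitely many pieces.

We claim that there is a piece $J$ such that $I\setminus J$ is not large. Assume otherwise. For each piece $J$, apply Lemma~\ref{lem finite F} to the presentation over $U_{I\setminus J}\times U_J$. We obtain a finite set $F_J\subseteq U_J$ such that any name can be changed on $J$ alone, keeping its value, so that its restriction to $J$ lies in $F_J$. Do this for each piece in turn. Then, every element of $M$ has a name whose restriction to each piece $J$ lies in $F_J$. There are only finitely many such names, which contradicts the assumption that $M$ is infinite.

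Fix a piece $J$ as in the claim. By (2), $J$ is large. Suppose that $J$ is one half of an infinite atom, and let $J'$ be the other half. Take a permutation of $I$ which exchanges $J$ and $J'$ and fixes all other points. It induces an automorphism of $\PP(I)$ fixing the parameters in (3). So $J'$ is large. By (1), $I\setminus J$ is large, a contradiction.

Thus, $J=\{i\}$ for some $i$. In this case, the first condition in \eqref{eq split} is a Boolean combination of the conditions $i\in Z_j$. Hence the first sides of our rectangles are definable in $M_i$ over $\bar p(i)$. Since $J$ is large, all columns are finite. By Lemmas~\ref{lem finite F} and \ref{lem descent}, $M$ is interpretable in $M_i$.
\end{proof}

For example, no direct product of finite structures interprets an infinite field. We give one more application.

\begin{corollary}
Up to isomorphism, the infinite fields interpretable in the ring of adeles of $\Q$ are exactly $\R$, $\mathbb C$ and the finite extensions of the fields $\Q_p$.
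\end{corollary}
\begin{proof}
Expand each $\Q_p$ by a predicate for its definable subring $\mathbb Z_p$, and let this predicate hold everywhere in $\R$. The ring of adeles is the restricted product of these structures. By Theorem~\ref{thm products}, an infinite field interpretable in it is interpretable in $\R$ or in some $\Q_p$.

The real field eliminates imaginaries, and every infinite field definable in it is isomorphic to $\R$ or $\mathbb C$ \cite[Theorem 1.1]{OPP}. Every infinite field interpretable in $\Q_p$ is isomorphic to a finite extension of $\Q_p$ \cite{HHP}.

Conversely, each factor is the principal ideal generated by an idempotent adele, and a field interprets each of its finite extensions.
\end{proof}

\section{Summary and zero divisors}
We list what has been proved. Let $T$ be a theory proving $\WD$, and let $M$ be an expansion of a weak domain.
\begin{enumerate}
\item If $T$ is locally interpretable in $S_0\sqcup S_1$, then it is locally interpretable in $S_0$ or in $S_1$.
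\item If $T$ is interpretable in $S_0\sqcup S_1$, then it is interpretable in $S_0$ or in $S_1$.
\item If $M$ is interpretable in $A\sqcup B$, then it is interpretable in $A$ or in $B$.
\item If $M$ is infinite and interpretable in a generalized product, then it is interpretable in a factor.
\end{enumerate}
Items (1)--(3) were obtained in Section 3, and item (4) in Section 4.

Finally, we show that none of these statements extends to all commutative rings. We use Poizat's theorem that an infinite field interpretable in an algebraically closed field $K$ is isomorphic to $K$ \cite[Theorem 4.15]{Poizat}.

Let $R=K_2\times K_3$, where $K_2\models\ACF_2$ and $K_3\models\ACF_3$. By Lemma~\ref{lem FV two} and the completeness of $\ACF_p$, the theory of $R$ does not depend on the choice of these two models. Hence $\mathrm{Th}(R)\leq\ACF_2\sqcup\ACF_3$.

On the other hand, $R$ satisfies the following sentence: there is an idempotent $e$ such that $eR$ and $(1-e)R$ are fields of characteristic $2$ and $3$, respectively, in which every quadratic polynomial has a root. Such fields are infinite. So every model of this sentence interprets infinite fields of two different characteristics. By Poizat's theorem, no such model is interpretable in an algebraically closed field. Therefore, $R$ is interpretable in neither factor, and $\mathrm{Th}(R)$ is locally interpretable in neither $\ACF_2$ nor $\ACF_3$.

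\end{document}
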